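\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{step}{Step}
\theoremstyle{remark}
\newtheorem*{notation}{{\sc Notation}}
\theoremstyle{definition}
\newtheorem{example}{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\def\CA{\mathcal{A}}\def\CB{\mathcal{B}}\def\CC{\mathcal{C}}
\def\CE{\mathcal{E}}\def\CI{\mathcal{I}}\def\CJ{\mathcal{J}}
\def\CL{\mathcal{L}}\def\CM{\mathcal{M}}\def\CN{\mathcal{N}}
\def\CR{\mathcal{R}}\def\CS{\mathcal{S}}\def\CY{\mathcal{Y}}
\def\CZ{\mathcal{Z}}\def\T{\mathfrak{T}}\def\HH{\mathbb{H}}
\def\k{\Bbbk}\def\C{\mathbb{C}}\def\F{\mathbb{F}}\def\circle{\mathbb{S}^{1}}
\def\GL{\operatorname{GL}}\def\SL{\operatorname{SL}}\def\U{\operatorname{U}}
\def\Mat{\operatorname{Mat}}\def\Hom{\operatorname{Hom}}\def\End{\operatorname{End}}
\def\CInd{\operatorname{c-Ind}}\def\tr{\operatorname{tr}}\def\Trd{\operatorname{Trd}}
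\newcommand{\set}[2]{\{ #1 \colon #2 \}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}

\begin{document}

\title[Unit groups of finite-dimensional algebras]{Smooth representations of unit groups of arbitrary finite-dimensional algebras over non-Archimedean local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{20G25; 22D30; 22E50}
\keywords{Unit group; smooth representation; compact induction; Weil representation; Gutkin's conjecture}

\begin{abstract}
Let $\CA$ be any finite-dimensional algebra over a non-Archimedean local field of any characteristic. We classify the irreducible smooth representations of $\CA^{\times}$ in terms of those of general linear groups over division algebras, and we determine which of them are compactly induced by a character of the unit group of a subalgebra. It follows that Gutkin's conjecture holds for all algebras with a given semisimple quotient exactly when this quotient is a product of fields whose normal closures have odd degree. We also obtain the corresponding classification of irreducible unitary representations over every local field.
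\end{abstract}

\maketitle

Let $\k$ be a non-Archimedean local field of arbitrary characteristic, and choose a non-trivial continuous homomorphism $\psi$ from $\k^{+}$ to the unit circle $\circle$. By an \textit{algebra} we mean a finite-dimensional associative $\k$-algebra with identity; subalgebras contain the identity. The unit group $G = \CA^{\times}$ of an algebra $\CA$ is second countable, locally compact and totally disconnected. It spans $\CA$, and $\CB \cap G = \CB^{\times}$ for every subalgebra $\CB$. We write $\CJ(\CA)$ for the Jacobson radical, and call $\CA$ \textit{split basic} if $\CA/\CJ(\CA) \cong \k \times \cdots \times \k$.

If $\CI \subseteq \CJ(\CA)$ is an ideal of $\CA$, the normal subgroup $Q = 1+\CI$ is called an \textit{ideal subgroup} of $G$. We denote by $Q^{\circ}$ the locally compact group of continuous homomorphisms $Q \to \circle$. These are the smooth characters of $Q$, because $Q$ is an increasing union of compact open subgroups. The group $G$ acts on $Q^{\circ}$ by $\vartheta^{g}(x) = \vartheta(gxg^{-1})$, and $G_{\vartheta}$ denotes the centraliser of $\vartheta$.

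For a closed subgroup $H$ of $G$ and a smooth complex $H$-module $W$, we write $\CInd^{G}_{H}(W)$ for the $G$-module of locally constant functions $\phi \colon G \to W$, compactly supported modulo $H$, such that $\phi(hg) = h\phi(g)$ for $h \in H$; the action is by right translation. This functor is exact, faithful and transitive \cite{BZ}. An irreducible smooth $G$-module will be called \textit{monomial} if it is isomorphic to $\CInd^{G}_{\CB^{\times}}(\C_{\chi})$ for a subalgebra $\CB$ of $\CA$ and a smooth character $\chi$ of $\CB^{\times}$. The version of Gutkin's conjecture due to C. Andr\'e and J. Dias \cite[Theorem~1]{AD} says that every irreducible smooth $G$-module is monomial when $\CA$ is split basic. Our purpose is to remove all hypotheses on $\CA$.

A \textit{triple} in $\CA$ is a datum $\T = (\CB,\CZ,\zeta)$, where $\CB$ is a subalgebra of $\CA$, $\CZ \subseteq \CJ(\CB)$ is an ideal of $\CB$, and $\zeta \in (1+\CZ)^{\circ}$ is $\CB^{\times}$-invariant. We attach to it
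\begin{gather*}
\CY = \set{y \in \CJ(\CB)}{\CJ(\CB)y + y\CJ(\CB) \subseteq \CZ}, \\
\pair{x}{y} = \zeta(1+xy)\,\zeta(1+yx)^{-1} \qquad (x \in \CJ(\CB),\ y \in \CY), \\
\CZ^{+} = \set{x \in \CY}{\pair{x}{\CY} = 1}.
\end{gather*}
The elementary facts used in the next two paragraphs are proved in Lemmas \ref{orbit} and \ref{pairing}.

Suppose that $\CZ^{+} \neq \CZ$. Then $\CZ^{+}$ is a larger ideal of $\CB$, and $\zeta$ extends to $1+\CZ^{+}$. The centraliser in $\CB^{\times}$ of any extension $\vartheta$ is the unit group of a subalgebra $\CB_{\vartheta}$, and we call $(\CB_{\vartheta},\CZ^{+},\vartheta)$ a \textit{successor} of $\T$.

If $\CZ^{+} = \CZ$, we call $\T$ a \textit{Heisenberg triple}. In this case $\CJ(\CB)^{2} \subseteq \CZ$, so that
$$\CM_{\T} = \CJ(\CB)/\CZ \quad \text{is a bimodule over} \quad \CS_{\T} = \CB/\CJ(\CB),$$
and $\pair{\cdot}{\cdot}$ makes $\CM_{\T}$ a symplectic space. A subspace is \textit{Lagrangian} if it equals its orthogonal. A \textit{Weil module} for $\T$ is a smooth $\CB^{\times}$-module which is irreducible under $1+\CJ(\CB)$ and on which $1+\CZ$ acts via $\zeta$. Finally, a Heisenberg triple is \textit{terminal} if it is reached from $(\CA,0,1)$ by a chain of successors. Such a chain has at most $\dim \CJ(\CA)$ steps.

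\begin{example} \label{example}
Let $E/\k$ be a finite field extension with an automorphism $\tau$ of order two, and let $\CA = E \oplus Et \oplus Et^{2}$, where $tx = \tau(x)t$ and $t^{3} = 0$. Choose a continuous character $\varphi$ of $E^{+}$ such that $\varphi' = \varphi/(\varphi\circ\tau)$ is non-trivial, and put $\zeta(1+yt^{2}) = \varphi(y)$. The ideal $Et^{2}$ is central, and $\pair{xt}{yt} = \varphi'(x\tau(y))$. Hence $(\CA,Et^{2},\zeta)$ is a terminal triple. Its bimodule is simple, and so has no Lagrangian sub-bimodule.
\end{example}

A semisimple algebra has the form $\CS = \prod_{i} \End_{D_{i}}(X_{i})$ with division algebras $D_{i}$, so that $\CS^{\times} = \prod_{i}\GL_{n_{i}}(D_{i})$. A subalgebra $\CR$ of $\CS$ is \textit{parabolic} if it is the stabiliser of a chain of $D_{i}$-subspaces in each $X_{i}$; we allow $\CR = \CS$. We can now state our main result.

\begin{theorem} \label{main}
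Let $\CA$ be an arbitrary finite-dimensional algebra over a non-Archimedean local field $\k$, and let $G = \CA^{\times}$.
\begin{enumerate}
\item Every Heisenberg triple $\T$ has a Weil module $\Omega_{\T}$, unique up to twisting by a smooth character of $\CS_{\T}^{\times}$.
\item Let $\T = (\CB,\CZ,\zeta)$ run over representatives of the $G$-conjugacy classes of terminal triples, and let $W$ run over the isomorphism classes of irreducible smooth $\CS_{\T}^{\times}$-modules. Then the modules
$$V(\T,W) = \CInd^{G}_{\CB^{\times}}(\Omega_{\T} \otimes W)$$
are irreducible, and every irreducible smooth $G$-module is isomorphic to exactly one of them.
\item $V(\T,W)$ is monomial if and only if $\CM_{\T}$ has a Lagrangian sub-bimodule and $W$ is induced by a smooth character of the unit group of a parabolic subalgebra of $\CS_{\T}$.
\end{enumerate}
\end{theorem}

Thus Example \ref{example}, with $[E:\k] = 2$, gives a six-dimensional basic algebra for which Gutkin's conjecture is false. The next theorem says exactly how far the hypothesis ``split basic'' can be weakened as a condition on $\CA/\CJ(\CA)$.

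\begin{theorem} \label{odd}
For a semisimple $\k$-algebra $\CS$, the following are equivalent.
\begin{enumerate}
\item Whenever $\CA/\CJ(\CA) \cong \CS$, every irreducible smooth $\CA^{\times}$-module is monomial.
\item $\CS$ is a product of fields whose normal closures have odd degree over $\k$.
\end{enumerate}
\end{theorem}

The problem goes back to E. Gutkin \cite{Gutkin}, whose statement concerned unitary representations of groups $1+\CJ$ with $\CJ$ nilpotent. It was proved over finite fields by Z. Halasi \cite{Halasi1}, who later treated split basic algebras \cite{Halasi2}, and over local fields by M. Boyarchenko \cite{Boy}. The closest result to ours is the theorem of \cite{AD} quoted above, which is the case $\CS = \k^{n}$ of Theorem \ref{odd} and is not used in our proofs; see \cite{AD2} for a variant with an involution. In characteristic zero, M. Duflo \cite{Duflo} used the orbit method to reduce the unitary dual of any linear algebraic group to those of double covers of reductive groups. Theorem \ref{main} has a similar shape, but it deals with all irreducible smooth modules, holds in every characteristic, and involves no covering groups. Our chains of successors are modelled on the linear reductions of E. Dade and M. Loukaki for finite groups \cite{DL}, and the use of symplectic modules to detect monomiality also comes from finite group theory \cite{Dade}. We note that the terminal triples are described recursively, and that the irreducible modules of the groups $\GL_{n}(D)$ are taken as given.

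\begin{notation}
Unless stated otherwise, we keep the following conventions.
\begin{itemize}
\item $\CA$ is an algebra, $\CJ = \CJ(\CA)$ and $\CS = \CA/\CJ$.
\item $G = \CA^{\times}$, $P = 1+\CJ$ and $[g,h] = ghg^{-1}h^{-1}$.
\item If $V$ is a smooth module for an ideal subgroup $Q$ and $\vartheta \in Q^{\circ}$, then $V_{\vartheta}$ is the largest quotient of $V$ on which $Q$ acts via $\vartheta$.
\end{itemize}
\end{notation}

We begin with centralisers and orbits. The computation in part (i) below appears, for the diagonal subalgebra, in \cite[Proposition~1]{AD}. Part (ii) is stated for split basic algebras in \cite[Lemma~4]{AD}. The argument given there requires knowing in advance that the orbit is locally compact, so we use a different one.

\begin{lemma} \label{orbit}
Let $Q = 1+\CI$ be an ideal subgroup of $G$, and let $\vartheta \in Q^{\circ}$.
\begin{enumerate}
\item The set $\CA_{\vartheta} = \set{a \in \CA}{\vartheta(1+ax) = \vartheta(1+xa) \text{ for all } x \in \CI}$ is a subalgebra of $\CA$ with unit group $G_{\vartheta}$.
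\item The map $G_{\vartheta}\backslash G \to \vartheta^{G}$ is a homeomorphism, and $\vartheta^{G}$ is locally closed in $Q^{\circ}$. The same holds with $P$ in place of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $a,b \in \CA$ and $x \in \CI$, put $x' = x(1+ax)^{-1} = (1+xa)^{-1}x$. Then
\begin{equation} \label{sum}
1+(a+b)x = (1+bx')(1+ax), \qquad 1+x(a+b) = (1+xa)(1+x'b),
\end{equation}
so $\CA_{\vartheta}$ is closed under addition. It contains $\k$, and for $a,b \in \CA_{\vartheta}$ we have $\vartheta(1+abx) = \vartheta(1+bxa) = \vartheta(1+xab)$. Replacing $x$ by $xg^{-1}$ shows that a unit $g$ lies in $\CA_{\vartheta}$ if and only if $\vartheta^{g} = \vartheta$. This proves (i).

Suppose that $\vartheta^{g_{n}} \to \vartheta$. For $c = ag_{n}$ with $a \in \CA_{\vartheta}$, and for $x \in \CI$,
$$\vartheta^{g_{n}}(1+xc) = \vartheta(1+g_{n}xa) = \vartheta(1+cx).$$
Evaluation $Q^{\circ} \times Q \to \circle$ is continuous. Hence every limit point of the subspaces $\CA_{\vartheta}g_{n}$ in the Grassmannian of $\CA$ is contained in $\CA_{\vartheta}$, and so equals $\CA_{\vartheta}$. As the Grassmannian is compact, $\CA_{\vartheta}g_{n} \to \CA_{\vartheta}$. Thus $a_{n}g_{n} \to 1$ for suitable $a_{n} \in \CA_{\vartheta}$. For large $n$ the element $a_{n}$ is a unit, and therefore $G_{\vartheta}g_{n} \to G_{\vartheta}$ in $G_{\vartheta}\backslash G$. By homogeneity, the orbit map is a homeomorphism. The orbit is then locally compact, hence locally closed. For $P$, apply this to the algebra $\k+\CJ$.
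\end{proof}

Let $\Gamma$ be either $G$ or $P$. We say that a smooth $\Gamma$-module $V$ \textit{lies over} $\vartheta \in Q^{\circ}$ if $[Q,Q]$ acts trivially on $V$ and $V_{\vartheta'} = 0$ for all $\vartheta' \notin \vartheta^{\Gamma}$. By Lemma \ref{orbit}, we may apply F. Rodier's theorem \cite[Th\'eor\`eme~3 and its corollaries]{Rodier} to the abelian normal subgroup $Q/\overline{[Q,Q]}$ of $\Gamma/\overline{[Q,Q]}$. It gives the following statement. (One regards $V$ as the space of compactly supported sections of an equivariant sheaf on $Q^{\circ}$ with stalks $V_{\vartheta}$; see \cite[1.14 and 2.23]{BZ}.)

\begin{proposition} \label{rodier}
The functors $V \mapsto V_{\vartheta}$ and $W \mapsto \CInd^{\Gamma}_{\Gamma_{\vartheta}}(W)$ are mutually inverse equivalences between the smooth $\Gamma$-modules lying over $\vartheta$ and the smooth $\Gamma_{\vartheta}$-modules on which $Q$ acts via $\vartheta$; in particular, they preserve irreducibility. Every irreducible smooth $\Gamma$-module on which $[Q,Q]$ acts trivially lies over some $\vartheta \in Q^{\circ}$, unique up to $\Gamma$-conjugacy.
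\end{proposition}

A triple $(\CB,\CZ,\zeta)$ is also a triple in $\CB$. In studying a single triple we therefore assume that $\CB = \CA$.

\begin{lemma} \label{pairing}
Let $(\CA,\CZ,\zeta)$ be a triple, and let $a,b \in \CA$, $x \in \CJ$ and $y \in \CY$.
\begin{enumerate}
\item $\pair{axb}{y} = \pair{x}{bya}$.
\item $\pair{x}{y} = \psi(\beta(x,y))$ for a $\k$-bilinear form $\beta$ on $\CJ/\CZ \times \CY/\CZ$ with $\beta(y,y) = 0$.
\item $[1+x,1+y] \in 1+\CZ$ and $\zeta([1+x,1+y]) = \pair{x}{y}$.
\item $\CZ^{+}$ is an ideal of $\CA$ containing $\CZ$. If $\CL$ is an ideal of $\CA$ with $\CZ \subseteq \CL \subseteq \CY$ and $\pair{\CL}{\CL} = 1$, for instance $\CL = \CZ^{+}$, then $\zeta$ is trivial on $[1+\CL,1+\CL]$ and extends to an element of $(1+\CL)^{\circ}$.
\item If $\CZ^{+} = \CZ$, then $\CJ^{2} \subseteq \CZ$, $\CY = \CJ$, and $\beta$ is non-degenerate.
\end{enumerate}
\end{lemma}

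\begin{proof}
Clearly $\CY$ is an ideal containing $\CZ$. Lemma \ref{orbit} gives $\CA_{\zeta} = \CA$, that is,
\begin{equation} \label{sym}
\zeta(1+az) = \zeta(1+za), \qquad a \in \CA,\ z \in \CZ.
\end{equation}
Applying this to $a(xby)$ and to $(yax)b$ proves (i).

The identities \eqref{sum} give $\pair{x+x_{1}}{y} = \pair{x}{y}\pair{x_{1}}{y'}$ and $\pair{x}{y+y_{1}} = \pair{x}{y}\pair{x'}{y_{1}}$, where $y' = y(1+xy)^{-1} \in y+\CZ$ and $x' = x(1+yx)^{-1} \in x+\CZ$. By \eqref{sym}, the pairing is trivial when one argument lies in $\CZ$. These two formulas therefore show that it depends only on classes modulo $\CZ$, and then that it is bi-additive. By self-duality of $\k$, we may define $\beta(x,y)$ by requiring $\pair{\lambda x}{y} = \psi(\lambda\beta(x,y))$ for all $\lambda \in \k$. Since $\pair{\lambda x}{y} = \pair{x}{\lambda y}$ and $\pair{\lambda y}{y} = 1$, we obtain (ii).

Put $v = y(1+x)^{-1}$ and $w = v(1+v)^{-1}$, so that $w \in y+\CZ$. Then
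\begin{align*}
[1+x,1+y] &= (1+v+xv)(1+v+vx)^{-1} \\ &= (1+xw)\,(1+v)(1+wx)^{-1}(1+v)^{-1},
\end{align*}
and (iii) follows from the invariance of $\zeta$.

By (i) and (ii), $\CZ^{+}$ is an ideal containing $\CZ$. By (iii), the locally compact group $(1+\CL)/\ker(\zeta)$ is abelian, so (iv) follows from Pontryagin duality.

Finally, (i) and (ii) show that $\pair{\CJ^{2}}{\CY} = 1$. If $\CJ^{2} \not\subseteq \CZ$, let $m \geq 2$ be maximal with $\CJ^{m} \not\subseteq \CZ$. Then $\CJ^{m} \subseteq \CY$, hence $\CJ^{m} \subseteq \CZ^{+}$, and so $\CZ^{+} \neq \CZ$. This proves (v).
\end{proof}

Until the end of the proof of Lemma \ref{tensor}, $\T = (\CA,\CZ,\zeta)$ is a Heisenberg triple and $\CM = \CJ/\CZ$. We call $\CM$ \textit{anisotropic} if it has no non-zero sub-bimodule on which the pairing is trivial.

\begin{lemma} \label{reduction}
Let $\CL$ be an ideal of $\CA$ with $\CZ \subseteq \CL \subseteq \CJ$ and $\pair{\CL}{\CL} = 1$, and let $\CL^{\perp}$ be its orthogonal in $\CJ$. The extensions of $\zeta$ to $1+\CL$ form one $P$-orbit. If $\vartheta$ is one of them, then $G = G_{\vartheta}P$, $P_{\vartheta} = 1+\CL^{\perp}$, and $\T' = (\CA_{\vartheta},\CL,\vartheta)$ is a Heisenberg triple with $\CS_{\T'} = \CS$ and $\CM_{\T'} = \CL^{\perp}/\CL$. If $\CL$ is maximal among these ideals, then $\CM_{\T'}$ is anisotropic.
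\end{lemma}

\begin{proof}
Two extensions differ by a character of $\CL/\CZ$, and every such character has the form $\pair{x}{\cdot}$ with $x \in \CJ$. As $\vartheta^{1+x}(1+y) = \pair{x}{y}\vartheta(1+y)$, the assertions about the orbit, $G_{\vartheta}$ and $P_{\vartheta}$ follow. They imply that $\CA_{\vartheta}+\CJ = \CA$ and $\CA_{\vartheta} \cap \CJ = \CL^{\perp}$, whence $\CJ(\CA_{\vartheta}) = \CL^{\perp}$. Since $\CJ^{2} \subseteq \CZ$, the pairing of $\T'$ is the restriction of that of $\T$, and its radical is $\CL$. For the last assertion, note that sub-bimodules of $\CL^{\perp}/\CL$ correspond to ideals of $\CA$.
\end{proof}

\begin{lemma} \label{simple}
If $\CM$ is anisotropic, it is an orthogonal direct sum of non-degenerate simple sub-bimodules. Each summand $\CN$ is a bimodule over a single simple factor of $\CS$. If $K$ is the centre of this factor, the left and right actions of $K$ generate a field $E \subseteq \End_{\k}(\CN)$, and one of the following holds.
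\begin{enumerate}
\item $E$ has a $\k$-automorphism $\tau$ of order two with $\pair{ux}{y} = \pair{x}{\tau(u)y}$ for $u \in E$ and $x,y \in \CN$. Moreover, conjugation by some central unit $z$ of $\CS$ acts on $\CN$ as an element of $E \setminus \{1\}$.
\item $\k$ has characteristic $2$, and $\set{x \in \CN}{ax = xa \text{ for all } a \in \CS} \neq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a sub-bimodule $\CN$, Lemma \ref{pairing}(i) shows that $\CN^{\perp}$ is a sub-bimodule, so $\CN \cap \CN^{\perp} = 0$. This gives the decomposition. If $\CN$ is simple, then $\CN = \varepsilon\CN\varepsilon'$ for primitive central idempotents $\varepsilon, \varepsilon'$, and the relation $\pair{\varepsilon x \varepsilon'}{y} = \pair{x}{\varepsilon' y \varepsilon}$ forces $\varepsilon = \varepsilon'$. The algebra $E$ is a commutative subalgebra of the division algebra of bimodule endomorphisms of $\CN$, so it is a field. Taking adjoints interchanges the two actions of $K$, and thus defines an automorphism $\tau$ of $E$ with $\tau^{2} = 1$. If the two actions differ, we are in case (i).

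Otherwise $\CN$ is a simple module over the simple algebra $\varepsilon\CS \otimes_{K} (\varepsilon\CS)^{\mathrm{op}}$, so $\CN \cong \varepsilon\CS$. The element $x \in \CN$ corresponding to $\varepsilon$ commutes with $\CS$, and $\pair{ax}{bx} = \pair{x}{bax} = \pair{bx}{ax}$. The non-degenerate form on $\CN$ is then both symmetric and alternating, and we are in case (ii).
\end{proof}

When $\CS$ is inseparable over $\k$, the radical need not have a complementary subalgebra. The following substitute will suffice.

\begin{lemma} \label{section}
The projection $\CA \to \CS$ has a section $\iota$ which is a continuous ring homomorphism (not necessarily $\k$-linear). In particular, $G = \iota(\CS^{\times}) \ltimes P$ as a topological group.
\end{lemma}

\begin{proof}
In characteristic zero this is Wedderburn's principal theorem. In characteristic $p$, lifting matrix units reduces us to the case where $\CS$ is a division algebra. By \cite[Chapter~I, \S4]{Weil}, $\CS$ is then the ring of Laurent series $\sum a_{i}\pi^{i}$ over a finite field $\F$, with $\pi a = \sigma(a)\pi$ for an automorphism $\sigma$ of $\F$. A generator of $\F$ is a root of a separable polynomial over $\F_{p}$, so Hensel's lemma lifts $\F$ to a subfield of $\CA$, with which we identify it. Take any lift $\pi_{0}$ of $\pi$, and set
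$$\widetilde{\pi} = -\sum_{a \in \F^{\times}} \sigma(a)\pi_{0}a^{-1}.$$
This lifts $\pi$, and $\widetilde{\pi}a = \sigma(a)\widetilde{\pi}$ for $a \in \F$. The minimal polynomials of $\pi$ and $\widetilde{\pi}$ over $\k$ have the same roots, and these have absolute value less than $1$. Hence $\widetilde{\pi}$ is a unit whose powers tend to $0$, and we may take $\iota(\sum a_{i}\pi^{i}) = \sum a_{i}\widetilde{\pi}^{i}$.
\end{proof}

We next construct Weil modules, working at first with unitary representations. By a \textit{Heisenberg group} we mean a locally compact central extension $\HH$ of a symplectic $\k$-space $(\CN,\beta)$ by $\circle$ with commutator $\psi\circ\beta$. By the Stone--von Neumann theorem, $\HH$ has a unique irreducible unitary representation $\eta$ in which $\circle$ acts by scalar multiplication. It is induced by any extension of this character of $\circle$ to the preimage of a Lagrangian subspace.

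Let a second countable locally compact group $\Gamma$ act continuously on $\HH$, fixing $\circle$ pointwise. The unitary operators implementing this action on $\eta$ define a locally compact central extension of $\Gamma$ by $\circle$. Its class $c(\Gamma,\HH)$ in the measurable cohomology group $H^{2}(\Gamma,\circle)$ vanishes if and only if $\eta$ extends to a unitary representation of $\Gamma \ltimes \HH$ (see \cite[Section~8]{Mackey}). The class is compatible with pull-back in $\Gamma$, and has two further properties.
\begin{itemize}
\item[(a)] It is additive for $\Gamma$-stable orthogonal decompositions of $\CN$, because $\eta$ is then a tensor product.
\item[(b)] It vanishes if $\HH \to \CN$ has a $\Gamma$-equivariant continuous homomorphic section over a $\Gamma$-stable Lagrangian subspace. Indeed, $\Gamma$ then acts on the induced model of $\eta$ by transport of functions, normalised by the square root of the modulus.
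\end{itemize}
The triple $\T$ defines the Heisenberg group
$$\HH_{\T} = (P \times \circle)/\set{(g,\zeta(g)^{-1})}{g \in 1+\CZ}$$
over $\CM$, and hence an irreducible unitary representation $\eta_{\T}$ of $P$.

\begin{proposition} \label{extension}
The representation $\eta_{\T}$ extends to a unitary representation of $G$.
\end{proposition}

\begin{proof}
In the situation of Lemma \ref{reduction}, $\eta_{\T}$ is unitarily induced by $\eta_{\T'}$, and $G_{\vartheta}\backslash G = P_{\vartheta}\backslash P$. An extension of $\eta_{\T'}$ to $G_{\vartheta}$ therefore induces an extension of $\eta_{\T}$ to $G$, so we may assume that $\CM$ is anisotropic. Let $\CS^{\times}$ act on $\HH_{\T}$ through the section $\iota$ of Lemma \ref{section}. We have to prove that $c = c(\CS^{\times},\HH_{\T})$ is zero, and we do this in four steps.

\begin{step}
If the characteristic of $\k$ is not $2$, then $c = 0$.
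\end{step}

By (a), it is enough to treat the preimage in $\HH_{\T}$ of a summand $\CN$ as in Lemma \ref{simple}(i). Let $F$ be the fixed field of $\tau$, and $\psi_{F}$ a non-trivial character of $F^{+}$. By self-duality of $F$, we have $\pair{x}{y} = \psi_{F}(\beta_{F}(x,y))$ for an $F$-bilinear symplectic form $\beta_{F}$. This form is the trace of a skew-Hermitian form over $E$, and $\CS^{\times}$ acts on $\CN$ through the unitary group $\U(\CN)$. Locally compact abelian extensions by $\circle$ split, so a Heisenberg group is determined by its commutator. We may thus identify ours with $\CN \times \circle$, with cocycle $\psi_{F}(\beta_{F}(x,y)/2)$. It is a classical theorem that the metaplectic $\circle$-extension of a symplectic group over a local field of characteristic different from $2$ splits over such a unitary subgroup (\cite[Chapitre~3]{MVW}, \cite{Kudla}). In other words, $c(\U(\CN),\CN \times \circle) = 0$ for the action on the first factor.

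The automorphisms of $\CN \times \circle$ which fix $\circle$ and induce an element of $\U(\CN)$ form the group $\CN \rtimes \U(\CN)$, where $\CN$ acts by inner automorphisms. In this way $\CS^{\times}$ acts on $\CN$ by affine maps. The central element $z$ of Lemma \ref{simple}(i) has exactly one fixed point, which is consequently fixed by all of $\CS^{\times}$. After changing our identification by an inner automorphism, the action of $\CS^{\times}$ on $\CN \times \circle$ therefore factors through $\U(\CN)$, and its class is zero.

\begin{step} \label{eight}
In characteristic $2$, we have $8\,c(\Gamma,\HH) = 0$ for all $\Gamma$ and $\HH$.
\end{step}

We borrow the extended Hamming code from the invariant theory of finite Clifford groups \cite{NRS}. Let $\HH$ lie over $\CN$, and let $\HH'$ be the central product of eight copies of $\HH$. By (a), $c(\Gamma,\HH') = 8\,c(\Gamma,\HH)$. All commutators in $\HH$ equal $\pm 1$, so $\set{h \in \HH}{h^{4} = 1}$ is a closed subgroup. It maps onto $\CN$, with kernel the fourth roots of unity. Let $I$ be one of the sets
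$$\{1,2,3,4\},\quad \{3,4,5,6\},\quad \{5,6,7,8\},\quad \{2,4,6,8\}.$$
For $x \in \CN$, choose a lift $h$ with $h^{4} = 1$, and let $s_{I}(x) \in \HH'$ have entry $h$ at the places in $I$ and $1$ elsewhere. As $|I| = 4$, this is independent of $h$, and $s_{I}$ is a continuous $\Gamma$-equivariant homomorphism. The four sets meet pairwise in an even number of places, so the images of the $s_{I}$ commute. Their characteristic vectors are linearly independent over $\F_{2}$. Hence the product of the four maps is a homomorphic section over an isotropic subspace of $\CN^{8}$ of half the dimension, and (b) applies.

\begin{step} \label{double}
There is a Heisenberg triple $\T_{2} = (\Mat_{2}(\CA),\Mat_{2}(\CZ),\zeta_{2})$ such that the class $c_{2} = c(\GL_{2}(\CS),\HH_{\T_{2}})$ restricts to $\mathrm{pr}_{1}^{*}c + \mathrm{pr}_{2}^{*}c$ on the diagonal subgroup $\CS^{\times} \times \CS^{\times}$.
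\end{step}

Here $\GL_{2}(\CS)$ acts through $\iota$. Imitating the Dieudonn\'e determinant, define on $1+\Mat_{2}(\CZ)$
$$\zeta_{2}\begin{pmatrix} a & x \\ y & d \end{pmatrix} = \zeta(a)\,\zeta(d-ya^{-1}x) = \zeta(d)\,\zeta(a-xd^{-1}y);$$
the two expressions agree by \eqref{sym}. The first shows that $\zeta_{2}(gh) = \zeta_{2}(g)\zeta_{2}(h)$ when $g$ is diagonal or lower unitriangular, and the second shows this when $g$ is upper unitriangular. Such elements generate $1+\Mat_{2}(\CZ)$, so $\zeta_{2}$ is a character. It is fixed by the diagonal matrices in $\GL_{2}(\CA)$ and by the permutation matrices. These generate the algebra $\Mat_{2}(\CA)$, so $\zeta_{2}$ is $\GL_{2}(\CA)$-invariant by Lemma \ref{orbit}(i).

Evaluating on matrices with a single non-zero entry and using bi-additivity, we find that $\pair{(x_{ij})}{(y_{ij})} = \prod_{i,j}\pair{x_{ij}}{y_{ji}}$ on $\Mat_{2}(\CJ)$. Thus $\T_{2}$ is a Heisenberg triple, and
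$$\Mat_{2}(\CM) = \CM e_{11} \perp \CM e_{22} \perp (\CM e_{12} \oplus \CM e_{21}).$$
On the diagonal subgroup, the first two summands contribute $\mathrm{pr}_{1}^{*}c$ and $\mathrm{pr}_{2}^{*}c$. The third contributes zero, by (b) applied to the section $xe_{12} \mapsto 1+xe_{12}$.

\begin{step}
If the characteristic of $\k$ is $2$, then $c = 0$.
\end{step}

Write $\Gamma = \GL_{2}(\CS) = \prod_{i}\GL_{2n_{i}}(D_{i})$ and $\Gamma' = \prod_{i}\Gamma'_{i}$, where $\Gamma'_{i} = \SL_{2n_{i}}(D_{i})$ is the kernel of the reduced norm. The groups $\Gamma'_{i}$ are perfect. We use the theorem of G. Prasad and M. S. Raghunathan, in the form completed in \cite{Prasad}: if $\mathbf{G}$ is an absolutely almost simple, simply connected, isotropic group over a non-Archimedean local field $K$, then $H^{2}(\mathbf{G}(K),\circle)$ is dual to the group of roots of unity in $K$ (\cite{PR}, \cite{Prasad}). In characteristic $2$ this group has odd order. By Step \ref{eight}, $c_{2}$ therefore vanishes on each $\Gamma'_{i}$.

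Let $\widetilde{\Gamma}$ be the central extension with class $c_{2}$. Its splitting over $\Gamma'_{i}$ is unique, hence compatible with conjugation by $\widetilde{\Gamma}$. These splittings thus commute with each other, and their product is a splitting over $\Gamma'$ whose image $N$ is closed and normal in $\widetilde{\Gamma}$. Each of the subgroups $\CS^{\times} \times 1$ and $1 \times \CS^{\times}$ maps onto $\Gamma/\Gamma'$, so each of their preimages maps onto $\widetilde{\Gamma}/N$. By Step \ref{double}, these two preimages commute with each other. Hence $\widetilde{\Gamma}/N$ is abelian, and the identity character of $\circle$ extends to it. It follows that $c_{2} = 0$, and restriction to $\CS^{\times} \times 1$ gives $c = 0$.
\end{proof}

\begin{lemma} \label{tensor}
The triple $\T$ has a Weil module. If $\Omega$ is one, and $G_{1}$ is a closed subgroup of $G$ containing $P$, then $W \mapsto \Omega \otimes W$ is an equivalence from smooth $G_{1}/P$-modules to smooth $G_{1}$-modules on which $1+\CZ$ acts via $\zeta$.
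\end{lemma}

\begin{proof}
Let $\CL/\CZ$ be a Lagrangian subspace of $\CM$, and let $\vartheta$ extend $\zeta$ to $Q = 1+\CL$. Apply Lemma \ref{reduction} and Proposition \ref{rodier} to the algebra $\k+\CJ$. We see that $\Omega_{0} = \CInd^{P}_{Q}(\C_{\vartheta})$ is irreducible, and that every smooth $P$-module $V$ on which $1+\CZ$ acts via $\zeta$ satisfies $V \cong \Omega_{0} \otimes \Hom_{P}(\Omega_{0},V)$.

Realise $\eta_{\T}$ by unitary induction from $\vartheta$, and let $\Delta$ be a compact open subgroup of $P$. A $\Delta$-fixed vector is supported on the set of $g \in P$ for which $\vartheta^{g}$ is trivial on $Q \cap \Delta$. This set is compact modulo $Q$, because $Q\backslash P$ is homeomorphic to the closed set of all extensions of $\zeta$. Hence $\Omega_{0}$ is the space of $P$-smooth vectors of $\eta_{\T}$, and $\Omega_{0}^{\Delta}$ is finite-dimensional. The action of $G$ given by Proposition \ref{extension} preserves $\Omega_{0}$. The normaliser of $\Delta$ in $G$ is open and acts continuously on $\Omega_{0}^{\Delta}$, hence with open kernel. So $\Omega_{0}$ is a Weil module.

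For the second assertion, the inverse functor is $V \mapsto \Hom_{P}(\Omega,V)$. This module is smooth because $\Omega$ is generated over $P$ by one vector.
\end{proof}

We turn to monomiality. The first lemma adapts an argument of Loukaki for finite groups \cite[Lemma~3.15]{Loukaki}.

\begin{lemma} \label{descent}
Let $Q = 1+\CI$ be an ideal subgroup of $G$, and let $V$ be an irreducible smooth $G$-module lying over $\vartheta \in Q^{\circ}$. Then $V$ is monomial if and only if the $\CA_{\vartheta}^{\times}$-module $V_{\vartheta}$ is monomial.
\end{lemma}

\begin{proof}
If $V_{\vartheta}$ is monomial, so is $V$, by transitivity. Conversely, let $V = \CInd^{G}_{H}(\C_{\chi})$ with $H = \CC^{\times}$, and put $G_{1} = HQ = (\CC+\CI)^{\times}$. The module $U = \CInd^{G_{1}}_{H}(\C_{\chi})$ induces $V$, so it is irreducible and is a quotient of the restriction of $V$. Thus $U$ lies over a $G$-conjugate of $\vartheta$; after conjugating $(\CC,\chi)$, we may assume that it lies over $\vartheta$. As a $Q$-module, $U = \CInd^{Q}_{H \cap Q}(\C_{\chi})$ is a quotient of $C^{\infty}_{c}(Q)$, so $\dim U_{\vartheta} = 1$ by uniqueness of Haar measure. Proposition \ref{rodier}, applied first to $G_{1}$ and then to $G$, gives
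$$V_{\vartheta} \cong \CInd^{G_{\vartheta}}_{G_{1} \cap G_{\vartheta}}(U_{\vartheta}),$$
and $G_{1} \cap G_{\vartheta}$ is the unit group of $(\CC+\CI) \cap \CA_{\vartheta}$.
\end{proof}

The next proof uses R. Howe's method of intertwining characters of congruence subgroups \cite{Howe}.

\begin{lemma} \label{parabolic}
Let $\CR$ be a subalgebra of the semisimple algebra $\CS$. If $V = \CInd^{\CS^{\times}}_{\CR^{\times}}(W)$ is irreducible for some smooth $\CR^{\times}$-module $W$, then $\CR$ is parabolic.
\end{lemma}

\begin{proof}
On each simple factor of $\CS$, compose the reduced trace with a non-zero $\k$-linear form on the centre, and let $\tr \colon \CS \to \k$ be the sum of these maps. The form $\tr(xy)$ is symmetric and non-degenerate. The orthogonal $\CR^{\perp}$ of $\CR$ is an $\CR$-bimodule, and we claim that it consists of nilpotent elements.

Let $\varpi$ be a uniformiser of $\k$, let $\Lambda$ be an order in $\CS$, let $\Lambda^{*}$ be its dual lattice for $\psi(\tr(xy))$, and put $\Delta_{s} = 1+\varpi^{s}\Lambda$. Choose non-zero $v \in V$ and $w \in W$, and $r \geq 1$ such that $\Delta_{r}$ fixes $v$ and $\Delta_{r} \cap \CR^{\times}$ fixes $w$. Let $y \in \CR^{\perp}$; after scaling, $y \in \Lambda^{*}$. For $s \geq r$, the formula $\psi_{s}(1+x) = \psi(\tr(\varpi^{-2s}yx))$ defines a character of $\Delta_{s}$ which is trivial on $\Delta_{s} \cap \CR^{\times}$. The function $hk \mapsto \psi_{s}(k)hw$, supported on $\CR^{\times}\Delta_{s}$, is a non-zero $\psi_{s}$-eigenvector in $V$.

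Since the translates of $v$ span $V$, some $gv$ has non-zero projection to the $\psi_{s}$-eigenspace. Then $\psi_{s}$ is trivial on $\Delta_{s} \cap g\Delta_{r}g^{-1}$, and passing to dual lattices gives
$$y \in \varpi^{s}\Lambda^{*} + g\,\varpi^{2s-r}\Lambda^{*}g^{-1}.$$
Letting $s \to \infty$, we see that $y$ is a limit of conjugates of elements tending to $0$. The characteristic polynomial of left multiplication by $y$ is therefore that of $0$, which proves the claim.

Let $x,y \in \CR^{\perp}$. In each simple factor, the second coefficient $q$ of the reduced characteristic polynomial satisfies
$$q(x+y) = q(x)+q(y)+\Trd(x)\Trd(y)-\Trd(xy).$$
As $x$, $y$ and $x+y$ are nilpotent, we get $\tr(xy) = 0$. Thus $\CR^{\perp} \subseteq \CR$ is a nil ideal, hence a nilpotent one. Write $\CS = \prod_{i}\End_{D_{i}}(X_{i})$, and let $\CR' \supseteq \CR$ be the stabiliser of the chains $((\CR^{\perp})^{j}X_{i})_{j}$. For $x \in \CR^{\perp}$ and $a \in \CR'$ the product $xa$ is nilpotent, so $\tr(xa) = 0$. Therefore $\CR' \subseteq (\CR^{\perp})^{\perp} = \CR$.
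\end{proof}

\begin{proposition} \label{anisotropic}
Let $(\CA,\CZ,\zeta)$ be a Heisenberg triple with $\CM = \CJ/\CZ$ anisotropic, let $\Omega$ be a Weil module, and let $W$ be an irreducible smooth $\CS^{\times}$-module. Then $\Omega \otimes W$ is monomial if and only if $\CM = 0$ and $W$ is induced by a smooth character of the unit group of a parabolic subalgebra of $\CS$.
\end{proposition}

\begin{proof}
If $\CM = 0$, then $\Omega$ is one-dimensional, and sufficiency follows by taking the preimage in $\CA$ of the parabolic subalgebra.

Conversely, let $\Omega \otimes W \cong \CInd^{G}_{H}(\C_{\chi})$ with $H = \CC^{\times}$. For $g \notin H$, there is a function $\phi$ in this module with $\phi(1) \neq 0$ and $\phi(g) = 0$. Hence every element which acts by a scalar lies in $H$; in particular, $1+\CZ \subseteq H$ and $\chi$ extends $\zeta$. For the same reason,
\begin{equation} \label{normaliser}
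\text{if $g \in G$ normalises $H$ and fixes $\chi$, then $g \in H$,}
\end{equation}
since left translation by $g$ is then a scalar, by Schur's lemma.

Let $\CR$ be the image of $\CC$ in $\CS$. By Lemma \ref{tensor}, the irreducible module $U = \CInd^{HP}_{H}(\C_{\chi})$ has the form $\Omega \otimes W_{1}$ for an irreducible smooth $\CR^{\times}$-module $W_{1}$, and $W \cong \CInd^{\CS^{\times}}_{\CR^{\times}}(W_{1})$. By Lemma \ref{parabolic}, $\CR$ is parabolic. It remains to prove that $\CM = 0$, for then $P \subseteq H$ and $\dim W_{1} = 1$.

The space $\CL = (\CC \cap \CJ)/\CZ$ is an $\CR$-sub-bimodule of $\CM$, and it is isotropic because $\chi$ extends $\zeta$. As $\CR$ is parabolic, there are orthogonal primitive idempotents $e_{j}$ of $\CS$ with sum $1$ and $e_{j}\CS e_{j} \subseteq \CR$. For $x \in e_{j}\CL e_{j}$ and $a,b,a',b' \in \CS$,
$$\pair{axb}{a'xb'} = \pair{x}{(e_{j}ba'e_{j})\,x\,(e_{j}b'ae_{j})} = 1.$$
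So $\CS x\CS$ is isotropic, and anisotropy gives $e_{j}\CL e_{j} = 0$. Setting $\CM_{0} = \bigoplus_{j}e_{j}\CM e_{j}$, we deduce that
\begin{equation} \label{diagonal}
\CM_{0} \cap \CL = 0 \quad \text{and} \quad \pair{\CM_{0}}{\CL} = 1.
\end{equation}
Suppose that $\CM$ has a simple summand $\CN$ as in Lemma \ref{simple}. Since $\CN$ is a bimodule over one simple factor $\CS e_{j}\CS$, we have $e_{j}\CN e_{j} \neq 0$ for some $j$.

Assume first that $\CN$ is of type (i). Let $0 \neq x \in e_{j}\CN e_{j}$, let $p \in P$ lift $x$, and let $h \in H$ lift the central unit $z$, which lies in $\CR$. Realise $U$ on $\CInd^{P}_{H \cap P}(\C_{\chi})$, where $(h\phi)(g) = \chi(h)\phi(h^{-1}gh)$. By \eqref{diagonal}, $p$ fixes the character $\chi$ of the normal subgroup $H \cap P$ of $P$. Hence $(\lambda\phi)(g) = \phi(pg)$ defines a $P$-endomorphism $\lambda$ of $U = \Omega \otimes W_{1}$, which acts only on the second factor. On that factor $h$ is a scalar, by Schur's lemma, so $h\lambda = \lambda h$. Evaluating at $1$ gives $\phi(p) = \phi(h^{-1}ph)$ for all $\phi$, and hence $z^{-1}xz-x \in \CL$. This is a non-zero element of $\CM_{0}$, contrary to \eqref{diagonal}.

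Assume now that $\CN$ is of type (ii). The elements of $\CN$ commuting with $\CS$ form a non-zero subspace $\CN_{0} \subseteq \CM_{0}$. If $p \in P$ lifts $x \in \CN_{0}$, then $[p,H] \subseteq 1+\CZ$, and $\chi_{x}(h) = \zeta([p,h])$ is a smooth character of $H$ depending only on $x$. By \eqref{diagonal}, it factors through $H/(H \cap P) = \CR^{\times}$. The map $x \mapsto \chi_{x}$ is a homomorphism, so $\chi_{x}^{2} = \chi_{2x} = 1$. The parabolic subgroup $\CR^{\times}$ is compactly generated and second countable, so it has only countably many smooth characters with values $\pm 1$. Since $\CN_{0}$ is uncountable, $\chi_{x} = 1$ for some $x \neq 0$. The corresponding $p$ normalises $H$ and fixes $\chi$. By \eqref{normaliser} we get $x \in \CL$, again contrary to \eqref{diagonal}.
\end{proof}

We now have everything needed for the first two theorems.

\begin{proof}[Proof of Theorem \ref{main}]
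Part (i) follows from Lemma \ref{tensor}.

For a triple $\T = (\CB,\CZ,\zeta)$, let $\operatorname{Irr}(\T)$ be the set of classes of irreducible smooth $\CB^{\times}$-modules on which $1+\CZ$ acts via $\zeta$. If $\T$ is a Heisenberg triple, Lemma \ref{tensor} shows that the modules $\Omega_{\T} \otimes W$ list $\operatorname{Irr}(\T)$ without repetition. Otherwise, Lemma \ref{pairing}(iv) and Proposition \ref{rodier}, with $Q = 1+\CZ^{+}$, show that compact induction is a bijection
\begin{equation} \label{branch}
\bigsqcup_{\T'}\operatorname{Irr}(\T') \longrightarrow \operatorname{Irr}(\T),
\end{equation}
where $\T'$ runs over representatives of the $\CB^{\times}$-classes of successors of $\T$. Starting from $\T_{0} = (\CA,0,1)$ and choosing such representatives at each stage, we obtain a tree of finite height. By transitivity of induction, (ii) holds with $\T$ running over its leaves.

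We check that the leaves represent the $G$-classes of terminal triples. In a chain of successors $\T_{i} = (\CB_{i},\CZ_{i},\zeta_{i})$, the group $\CB_{i}^{\times}$ is the simultaneous stabiliser of $\T_{0},\ldots,\T_{i}$ in $G$. Hence every chain is $G$-conjugate to exactly one chain in the tree. Moreover, a terminal triple $(\CB,\CZ,\zeta)$ determines its chain: $\CZ_{i+1}$ is determined by $\T_{i}$, and $\zeta_{i+1}$ is the restriction of $\zeta$. This proves (ii), since other choices of representatives or of Weil modules only relabel the modules $W$.

For (iii), let $\CL/\CZ$ be any maximal isotropic sub-bimodule of $\CM_{\T}$, and let $\vartheta$ and $\T'$ be as in Lemma \ref{reduction}. The module $\Omega_{\T} \otimes W$ lies over $\vartheta$, and $(\Omega_{\T} \otimes W)_{\vartheta} = (\Omega_{\T})_{\vartheta} \otimes W$. By Proposition \ref{rodier} for $1+\CJ(\CB)$, the first factor is a Weil module for $\T'$. Applying Lemma \ref{descent} along the chain, and once more to $\vartheta$, we find that $V(\T,W)$ is monomial if and only if $(\Omega_{\T})_{\vartheta} \otimes W$ is. By Proposition \ref{anisotropic}, this happens exactly when $\CL^{\perp} = \CL$ and $W$ has the stated form. A Lagrangian sub-bimodule is maximal isotropic, so (iii) follows.
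\end{proof}

\begin{proof}[Proof of Theorem \ref{odd}]
Assume (ii), let $\CA/\CJ(\CA) \cong \CS$, and let $\T$ be a terminal triple in $\CA$. Subalgebras of $\CS$ are commutative and reduced, so $\CS_{\T}$ is a subalgebra of $\CS$ and again satisfies (ii). In particular, every irreducible smooth $\CS_{\T}^{\times}$-module is one-dimensional. Let $\T'$ be an anisotropic reduction of $\T$ as in Lemma \ref{reduction}, and suppose that $\CM_{\T'}$ has a simple summand $\CN$. In the notation of Lemma \ref{simple}, $\CN$ is one-dimensional over $E$. The field $E$ is generated by two copies of $K$, so it embeds in the normal closure of $K$. Thus the symplectic space $\CN$ has odd dimension over $\k$, which is impossible. Hence $\CM_{\T}$ has a Lagrangian sub-bimodule, and (i) follows from Theorem \ref{main}.

Now assume that (ii) fails. If $\CS$ is not commutative, take $\CA = \CS$. The group $\CS^{\times}$ then has an irreducible cuspidal module of dimension greater than one. Indeed, $\GL_{n}(D)$ has the usual depth-zero cuspidal modules when $n \geq 2$, while for non-commutative $D$ the group $D^{\times}$ is non-abelian and compact modulo its centre. Such a module is not induced by a character of a parabolic subgroup, so it is not monomial by Lemma \ref{parabolic}.

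There remains the case $\CS = K \times \CS'$, where $K$ is a field whose normal closure $\widetilde{K}$ has even degree. It suffices to find a Heisenberg triple $(\CB,\CZ,\zeta)$ with $\CB/\CJ(\CB) \cong K$ whose bimodule is non-zero and simple. For then $(\CB \times \CS',\CZ \times 0,\zeta)$ is a Heisenberg triple with the same bimodule, and its Weil module is not monomial by Proposition \ref{anisotropic}.

Suppose that $\widetilde{K}/\k$ has an automorphism $\tau$ of order two. Replacing $K$ by a conjugate, we may assume that $\tau$ is not the identity on $K$. Apply Example \ref{example} to $E = K\,\tau(K)$, and take $\CB = K \oplus Et \oplus Et^{2}$ with the same ideal and character. The $K$-sub-bimodules of $Et$ are its $E$-subspaces, so the bimodule is simple.

Otherwise the inseparable degree of $\widetilde{K}/\k$ is even, so the characteristic is $2$ and $K/\k$ is inseparable. Let $F$ be the subfield of squares in $K$. Since $[K:F] = 2$ and $\k F \neq K$, we have $\k \subseteq F$. Choose $\alpha \in K \setminus F$ and a non-trivial character $\varphi$ of $F^{+}$. The trace $\tr$ of $\CE = \End_{F}(K)$ vanishes on $K \subseteq \CE$. Inside $\CE[t]/(t^{3})$, with $t$ central, put
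$$\CB = K \oplus \CE t \oplus \CE t^{2}, \qquad \CZ = Kt \oplus \CE t^{2}, \qquad \zeta(1+at+yt^{2}) = \varphi(\tr(\alpha y)).$$
Then $\zeta$ is a character because $\tr(K) = 0$. It is invariant under $K^{\times}$, and under $1+\CJ(\CB)$ because $\tr(\alpha(xa-ax)) = 0$ for $a \in K$ and $x \in \CE$. Finally, $\pair{xt}{yt} = \varphi(\tr(\alpha(xy-yx)))$, and the radical of this pairing on $\CE$ is the centraliser $K$ of $\alpha$. So we have a Heisenberg triple whose bimodule $\CE/K$ is one-dimensional over $K$, hence simple.
\end{proof}

We end by returning to unitary representations, the setting of Gutkin's original statement. Here $\k$ may also be $\mathbb{R}$ or $\C$. Triples are defined as before, and Lemmas \ref{orbit}--\ref{section} and Proposition \ref{extension} hold with the same proofs. For each Heisenberg triple $\T$, fix a unitary extension $\omega_{\T}$ of $\eta_{\T}$.

\begin{theorem} \label{unitary}
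Let $\CA$ be a finite-dimensional algebra over any local field. Let $\T = (\CB,\CZ,\zeta)$ run over representatives of the conjugacy classes of terminal triples in $\CA$, and let $\rho$ run over the unitary dual of $\CS_{\T}^{\times}$. Then the representations of $\CA^{\times}$ unitarily induced by the representations $\omega_{\T} \otimes \rho$ of $\CB^{\times}$ list the unitary dual of $\CA^{\times}$ without repetition. If $\CA/\CJ(\CA)$ satisfies condition {\rm (ii)} of Theorem \ref{odd}, each of them is induced by a unitary character of the unit group of a subalgebra.
\end{theorem}

\begin{proof}
We replace Proposition \ref{rodier} by Mackey's theorem (\cite{Mackey}; see also \cite[Chapter~6]{Folland}). If a second countable locally compact group has locally closed orbits on the dual of a closed abelian normal subgroup, then each of its irreducible unitary representations belongs to exactly one orbit. Those belonging to the orbit of $\vartheta$ correspond bijectively, by unitary induction, to the irreducible unitary representations of the centraliser of $\vartheta$ in which the normal subgroup acts via $\vartheta$. By Lemmas \ref{orbit} and \ref{pairing}, this gives the unitary analogue of \eqref{branch}.

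Let $\T$ be a Heisenberg triple. By the Stone--von Neumann theorem, a unitary representation of $\CB^{\times}$ in which $1+\CZ$ acts via $\zeta$ restricts to a multiple of $\eta_{\T}$. It is therefore of the form $\omega_{\T} \otimes \rho$ for a unique unitary representation $\rho$ of $\CS_{\T}^{\times}$, and it is irreducible exactly when $\rho$ is. The first assertion now follows as in the proof of Theorem \ref{main}(ii).

Under the additional hypothesis, the proof of Theorem \ref{odd} shows that $\CS_{\T}$ is commutative and that $\CM_{\T}$ has a Lagrangian sub-bimodule. Let $\T'$ be the corresponding reduction from Lemma \ref{reduction}, so that $\CM_{\T'} = 0$. One more application of Mackey's theorem shows that $\omega_{\T} \otimes \rho$ is induced by some $\omega_{\T'} \otimes \rho'$, in which both factors are one-dimensional.
\end{proof}

\end{document}
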